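# Unbiased Estimation of a Low-Rank Matrix in White Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exactly unbiased estimation of a nonrandom $M\times N$ matrix of rank at most $r$ observed in white Gaussian noise. We first obtain the Barankin bound (BB) in closed form for every size and rank. The estimator attaining the BB is tuned to the true matrix, so we then ask what mean-squared error (MSE) an unbiased estimator can guarantee when the singular vectors are unknown. In high dimension with fixed rank, this minimum MSE has a sharp threshold, located at the Baik–Ben Arous–Péché transition. Above the threshold it is of order $M+N$. We find its constant and attain it with one explicit, exactly unbiased estimator that does not use the singular values of the signal. Below the threshold it is of order $MN$, and for rank one it is asymptotic to $MN\sqrt{1-s^2}\,\arcsin(s)/s$, where $s$ is the normalized signal-to-noise ratio (SNR). The BB does not detect the threshold, and below it the BB is too small by a factor of order $N$.

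**Keywords:** Low-rank matrix, sparsity, unbiased estimation, Barankin bound, Cramér–Rao bound, threshold effect, spiked model.

## I. Introduction

A signal known to lie in a low-dimensional set can be estimated much more accurately than an arbitrary one. The familiar ways of using this knowledge, such as thresholding and projection, introduce bias. How much of the gain is available to an unbiased estimator, and at what SNR does it appear?

Jung, Ben-Haim, Hlawatsch, and Eldar [1] raised this question for sparse vectors in white Gaussian noise. They bounded the Barankin bound (BB) [2] from both sides and used it to estimate the threshold region between low and high SNR. The BB of that model was later found exactly by reproducing kernel methods [3]. However, the BB is attained by a different estimator at each parameter value. It therefore leaves open what a single unbiased estimator can do, and its reliability as a predictor of thresholds has been questioned [4].

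We address the question for low-rank matrices, that is, matrices that are sparse in an unknown pair of orthonormal bases. Here the Cramér–Rao bound (CRB) is known [5]. Biased estimation is well understood: the leading singular vectors of the observation become informative at the Baik–Ben Arous–Péché (BBP) transition [6]–[8], and optimal shrinkage rules are available [9], [10]. Debiasing methods [11], [12] give approximately unbiased estimates at high SNR. To our knowledge, the BB of this model has not been computed, and no exactly unbiased estimator with MSE of the order of the CRB has been given.

Our main contribution is to determine the minimum MSE $\varepsilon^\star$ that an unbiased estimator can guarantee for unknown singular vectors. Let the noise variance be one, let $\lambda_1\ge\dots\ge\lambda_r$ be the singular values of the signal, and let $s_i=\lambda_i^2/\sqrt{MN}$. For fixed rank and proportionally large $M,N$, we prove

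$$
\varepsilon^\star\sim\sum_{i=1}^r\frac{(M+N)s_i^4+\sqrt{MN}\,(3s_i^3-s_i)}{(s_i^2-1)^2}\quad\text{if }s_r>1,\qquad \varepsilon^\star\asymp MN\quad\text{if }s_r<1 .
$$

For rank one we also find the exact constant when $s_1<1$. The estimators attaining these limits are exactly unbiased at every finite size and for every matrix of rank at most $r$.

Section II defines the model and a family of unbiased estimators. Section III gives the exact BB and lower bounds on $\varepsilon^\star$, and Section IV gives matching estimators. Section V combines the results and compares the true threshold with the one predicted by the BB.

*Notation:* $\langle A,B\rangle=\operatorname{tr}(A^TB)$, $\|\cdot\|$ is the associated norm, $\|\cdot\|_{\rm op}$ is the operator norm, and $\sigma_k(A)$ is the $k$th largest singular value. We write $\operatorname{cof}A$ for the cofactor matrix and $A^\sharp=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. The symbol $\partial$ denotes the matrix of partial derivatives with respect to the entries of a matrix argument. Constants $c,C>0$ do not depend on the dimensions.

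## II. The Low-Rank Signal in Noise Model

### A. Problem Setting

Let $M\ge N\ge r+2$ and $r\ge1$. We observe

$$
Y=X+W,\qquad X\in\mathcal X_r\triangleq\{X\in\mathbb R^{M\times N}:\operatorname{rank}X\le r\},
$$

where $W$ has independent $\mathcal N(0,1)$ entries. Any other known noise variance is handled by rescaling. The likelihood ratio with respect to $X=0$ is $\ell_X(Y)=\exp(\langle X,Y\rangle-\|X\|^2/2)$, and the MSE of an estimator is $\varepsilon(X;\hat X)=\mathsf E_X\|\hat X-X\|^2$.

Let $\mathcal U$ be the set of estimators that are integrable and satisfy $\mathsf E_X\hat X=X$ for all $X\in\mathcal X_r$. The convex hull of $\mathcal X_r$ is the whole space, so every $\hat X\in\mathcal U$ has $\mathsf E_0\{\|\hat X\|e^{C\|Y\|}\}<\infty$ for all $C$. This justifies the interchanges of integrals used below.

Asymptotic statements refer to the regime

$$
r\text{ fixed},\quad N\to\infty,\quad M/N\to\gamma\in[1,\infty),\quad \lambda_i^2/\sqrt{MN}\to s_i\in[0,\infty), \tag{1}
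$$

where $\lambda_i=\sigma_i(X)$. We call $s_i$ the SNR of the $i$th component.

### B. Estimator Design

We compare two optimality criteria:

$$
\mathrm{BB}(X)\triangleq\inf_{\hat X\in\mathcal U}\varepsilon(X;\hat X),\qquad
\varepsilon^\star(X)\triangleq\inf_{\hat X\in\mathcal U}\ \sup_{O_1,O_2}\varepsilon(O_1XO_2^T;\hat X),
$$

where $O_1,O_2$ are orthogonal. The first allows the estimator to be tuned to $X$. The second allows it to be tuned to the singular values of $X$, but not to its singular vectors.

Let $\bar\varepsilon(X;\hat X)$ be the average of $\varepsilon(O_1XO_2^T;\hat X)$ over independent Haar-distributed $O_1,O_2$. The *symmetrization* of $\hat X\in\mathcal U$ is the Haar average of $O_1^T\hat X(O_1YO_2^T)O_2$. It is unbiased and orthogonally equivariant, and by Jensen's inequality its MSE at $X$ is at most $\bar\varepsilon(X;\hat X)$. Hence

$$
\varepsilon^\star(X)=\inf_{\hat X\in\mathcal U}\bar\varepsilon(X;\hat X). \tag{2}
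$$

It follows that $\varepsilon^\star(X)$ is also the minimum MSE at $X$ among equivariant unbiased estimators. The estimator $\hat X=Y$ shows that $\mathrm{BB}\le\varepsilon^\star\le MN$.

### C. A Family of Unbiased Estimators

Put $m=M-1$ and $n=N-1$, and separate the first row and column:

$$
Y=\begin{pmatrix}y&y_{\rm r}^T\\ y_{\rm c}&Z\end{pmatrix},\qquad X=\begin{pmatrix}x&a^T\\ b&D\end{pmatrix},\qquad Z,D\in\mathbb R^{m\times n}.
$$

We estimate $x$ by combining $y$ with a prediction from the other three blocks. Predictions of this form are used in bi-cross-validation [13].

**Lemma 1.** Let $\psi(Z)\in\mathbb R$ and $\Psi(Z)\in\mathbb R^{m\times n}$ have at most exponential growth and satisfy

$$
b^T\,\mathsf E_D\{\Psi\}\,a=x\,\mathsf E_D\{1-\psi\}\qquad\text{for all }X\in\mathcal X_r. \tag{3}
$$

Let $e(Y)=\psi(Z)y+y_{\rm c}^T\Psi(Z)y_{\rm r}$. Define $\hat X_{ij}$ by applying $e$ to $Y$ with rows $1,i$ and columns $1,j$ exchanged. Then $\hat X\in\mathcal U$, and

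$$
\frac{\bar\varepsilon(X;\hat X)}{MN}=\mathsf E\big\{\psi^2+\|\Psi\|^2+\|\Psi a\|^2+\|\Psi^Tb\|^2+(\psi x+b^T\Psi a-x)^2\big\}, \tag{4}
$$

where the expectation is over the noise and over Haar rotations of $X$.

*Proof.* The four blocks of $Y$ are independent, so (3) says that $\mathsf E_Xe=x$. Given $X$ and $Z$, expand $e-x$ in the noise of the first row and column. This gives five orthogonal terms, whose second moments appear in (4). By Haar invariance, all entries have the same average MSE. $\square$

## III. Lower Bounds on the Minimum MSE

### A. The Barankin Bound

At a matrix of rank $r$, the CRB equals $r(M+N-r)$ [5]. The following result, proved in Appendix A, gives the exact BB.

**Theorem 2.** Let $Q_1,\dots,Q_r$ be independent exponential random variables with mean one. For every $X\in\mathcal X_r$,

$$
\mathrm{BB}(X)=r(M+N-r)+(M-r)(N-r)\;\mathsf E\min\Big\{1,\sum_{i=1}^r\frac{Q_i}{\lambda_i^2}\Big\},
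$$

where the minimum is read as $1$ if $\lambda_r=0$.

For $r=1$ the expectation is $(1-e^{-\lambda_1^2})/\lambda_1^2$. In regime (1) with $s_r>0$, the theorem gives

$$
\mathrm{BB}(X)/N\to\sum_{i=1}^r\big(1+\gamma+\sqrt\gamma/s_i\big). \tag{5}
$$

### B. Bounds for Unknown Singular Vectors

Define

$$
G(s)\triangleq\frac{(1+\gamma)s^4+\sqrt\gamma\,(3s^3-s)}{(s^2-1)^2}\quad(s>1),\qquad
F(s)\triangleq\sqrt{1-s^2}\;\frac{\arcsin s}{s}\quad(0\le s<1),
$$

with $F(0)=1$. The next two theorems are proved in Appendices B and D.

**Theorem 3.** In regime (1) with $s_r>1$, $\ \liminf\varepsilon^\star(X)/N\ge\sum_{i=1}^rG(s_i)$.

**Theorem 4.** In regime (1) with $s_r<1$, $\ \liminf\varepsilon^\star(X)/(MN)\ge F(s_r)$.

Thus a single weak component forces an MSE of order $MN$, however large the other SNRs are.

## IV. Upper Bounds on the Minimum MSE

### A. One Estimator for All SNRs Above the Threshold

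Let $z_1\ge\dots\ge z_n$ be the singular values of $Z$, and let the columns of $\hat U,\hat V$ be its $r$ leading singular vectors. Our construction uses the conditional law of the leading block given the remaining singular values. Conditioning of this kind was used for rank testing in [14].

Regard $z_{r+1},\dots,z_n$ as fixed. For $A\in\mathbb R^{r\times r}$ with $\sigma_r(A)>z_{r+1}$, define

$$
w(A)=e^{-\|A\|^2/2}\,|\det A|^{m-n}\prod_{k>r}\det(A^TA-z_k^2I),\qquad S(A)=-\nabla\log w(A).
$$

The matrix $S(A)$ is obtained from $A$ by replacing each singular value $z$ with

$$
\eta(z)=z-\frac{m-n}{z}-\sum_{k>r}\frac{2z}{z^2-z_k^2}.
$$

On $(z_{r+1},\infty)$ we have $\eta'\ge1$, and $\eta$ has a unique zero $\tau$. Fix a smooth nondecreasing function $f_0$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. With $h=(m+n)^{2/5}$, set

$$
\chi(A)=\prod_{i=1}^rf_0\Big(\frac{\sigma_i(A)-\tau}{h}\Big)^2,\qquad \omega(A)=\frac{\chi(A)}{\det S(A)},
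$$

with $\omega=0$ wherever $\chi=0$. Finally, let

$$
\psi=1-\frac{\det(-\partial)(w\omega)}{w},\qquad \Psi=\hat U\,\frac{\operatorname{cof}(-\partial)(w\omega)}{w}\,\hat V^T, \tag{6}
$$

both evaluated at $A=\hat U^TZ\hat V$. If $z_r<\tau+h$, this means $\psi=1$ and $\Psi=0$. For $r=1$, (6) reads $\psi=1-\chi+(\chi/\eta)'$ and $\Psi=(\chi/\eta)\hat U\hat V^T$, evaluated at $z_1$.

Let $\hat X_{\rm LO}$ be the symmetrization of the leave-one-out estimator obtained from (6) and Lemma 1. It depends only on $Y$ and $r$. The following result is proved in Appendix C.

**Theorem 5.** For all $M\ge N\ge r+2$, the estimator $\hat X_{\rm LO}$ is unbiased and has finite MSE on all of $\mathcal X_r$. In regime (1), $\limsup\varepsilon(X;\hat X_{\rm LO})/(MN)\le1$. If $s_r>1$, then

$$
\limsup\varepsilon(X;\hat X_{\rm LO})/N\le\sum_{i=1}^rG(s_i).
$$

The same conclusions hold if the Haar average is replaced by one random pair of rotations. For fixed $r$, that version requires one singular value decomposition per entry.

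### B. Rank One Below the Threshold

Below the BBP transition, the likelihood ratio between signal and pure noise stays bounded in probability [15], so the signal cannot be detected reliably. An unbiased estimator can nevertheless improve on $Y$ by a constant factor. The estimator achieving this depends on $s_1$ and is given in Appendix D, together with the proof of the next result.

**Theorem 6.** In regime (1) with $r=1$ and $s_1<1$, $\ \limsup\varepsilon^\star(X)/(MN)\le F(s_1)$.

## V. Threshold Region Identification

Theorems 3–6 combine into our main result.

**Theorem 7.** Consider regime (1).

1. If $s_r>1$, then $\varepsilon^\star(X)/N\to\sum_{i=1}^rG(s_i)$. The estimator $\hat X_{\rm LO}$ attains this limit simultaneously for all such signals.
2. If $s_r<1$, then every limit point of $\varepsilon^\star(X)/(MN)$ lies in $[F(s_r),1]$. For $r=1$, the ratio converges to $F(s_1)$.

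Hence, above the threshold, $\hat X_{\rm LO}$ is asymptotically a uniformly minimum variance estimator in the class of equivariant unbiased estimators. Its MSE approaches the CRB as $s_r\to\infty$. The order of $\varepsilon^\star$ is decided by the smallest singular value alone, which parallels the role of the smallest nonzero entry in [1].

The table lists leading-order values for $M=N$ and $r=1$. The maximum likelihood (ML) estimator is the truncated singular value decomposition, whose MSE follows from [8]–[10].

| $s_1$ | 0.5 | 0.9 | 1.5 | 2 | 10 |
|---|---|---|---|---|---|
| CRB | $2N$ | $2N$ | $2N$ | $2N$ | $2N$ |
| BB | $4N$ | $3.11N$ | $2.67N$ | $2.5N$ | $2.1N$ |
| ML (biased) | $4.5N$ | $4.9N$ | $4N$ | $3.5N$ | $2.3N$ |
| $\varepsilon^\star$ | $0.907N^2$ | $0.542N^2$ | $12N$ | $6N$ | $2.35N$ |

The BB misplaces the threshold. By Theorem 2, it is $o(MN)$ as soon as $\lambda_r\to\infty$, and by (5) it passes smoothly through $s_r=1$. The quantity $\varepsilon^\star$, in contrast, remains of order $MN$ until $\lambda_r^2$ reaches $\sqrt{MN}$.

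In the sparse model, the gap between the BB and the MSE of the ML estimator suggested that unbiased estimators might be superior at medium SNR [1]. The same gap occurs here, but no unbiased estimator can exploit it without knowing the singular vectors. For $s_r>1$ the ML estimator has MSE asymptotic to $N\sum_i(1+\gamma+3\sqrt\gamma/s_i)$, and $G(s)>1+\gamma+3\sqrt\gamma/s$ for all $s>1$.

## VI. Conclusion

For a matrix of fixed rank in white Gaussian noise, exact unbiasedness costs only a constant factor in MSE above the BBP transition, and a factor of order $N$ below it. We determined the constant above the transition for every rank, and below it for rank one. We also computed the BB exactly and showed that it does not reflect the transition. The exact constant below the transition for $r\ge2$, the behavior in the critical window, and the case of growing rank remain open.

## Appendix A: Proof of Theorem 2

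We use the reproducing kernel approach, as [3] did for sparse vectors. By invariance, let the true matrix $X_0$ be diagonal with entries $\lambda_1,\dots,\lambda_r,0,\dots,0$. The entries of the estimator can be optimized separately.

If $i\le r$ or $j\le r$, changing the $(i,j)$ entry of $X_0$ keeps the rank at most $r$. The scalar CRB then gives variance at least $1$, which $Y_{ij}$ attains. There are $r(M+N-r)$ such entries.

Now let $i,j>r$, and consider the submatrix with rows $\{1,\dots,r,i\}$ and columns $\{1,\dots,r,j\}$. Averaging an unbiased estimator over the other entries, which are pure noise under $X_0$, gives an estimator that is unbiased for all singular submatrices and has no larger variance. Conversely, any such estimator is unbiased on $\mathcal X_r$. We may therefore work with $d\times d$ matrices, $d=r+1$, and estimate $X_{dd}$ subject to $\det X=0$.

Let $\mathcal F$ be the Fock space of power series $\sum_\alpha f_\alpha X^\alpha$ with squared norm $\sum_\alpha\alpha!f_\alpha^2$. The map

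$$
e\mapsto f(X)=\exp\big(\langle X,X_0\rangle-\|X_0\|^2/2\big)\,\mathsf E_Xe
$$

is an isometry from $L^2(\mathsf P_{X_0})$ onto $\mathcal F$, as one checks on the functions $\ell_{X'}/\ell_{X_0}$. Let $f_*$ be the image of $Y_{dd}$, which has norm one. An estimator is unbiased if and only if $f-f_*$ lies in the closed subspace $\mathcal I$ of functions vanishing on singular matrices. The minimum variance is thus $1-\|P_{\mathcal I}f_*\|_{\mathcal F}^2$, where $P_{\mathcal I}$ is the orthogonal projection.

The homogeneous parts of elements of $\mathcal I$ are exactly the homogeneous multiples of $\det X$. The adjoint of multiplication by $\det X$ is $\det(\partial)$. Hence, with the operator $\mathcal C=\det(\partial)\circ\det X$,

$$
\|P_{\mathcal I}f_*\|^2_{\mathcal F}=\langle\det(\partial)f_*,\mathcal C^{-1}\det(\partial)f_*\rangle_{\mathcal F},\qquad
\det(\partial)f_*=\lambda_1\cdots\lambda_r\,e^{\langle X,X_0\rangle-\|X_0\|^2/2}.
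$$

This proves the case $\lambda_r=0$.

For $\lambda_r>0$ we use three classical facts [16], [17].

- The space $\mathcal F$ is an orthogonal sum of spaces $\mathcal P_\pi$, indexed by partitions $\pi$ with at most $d$ parts.
- By the Capelli identity, $\mathcal C$ acts on $\mathcal P_\pi$ as the scalar $\prod_{i=1}^d(\pi_i+d+1-i)$.
- The $\mathcal P_\pi$ component of $e^{\langle X,X_0\rangle}$ has squared norm $\mathrm{Sch}_\pi(X_0^TX_0)/\mathrm{hk}(\pi)$, where $\mathrm{Sch}_\pi$ is the Schur polynomial of the eigenvalues and $\mathrm{hk}(\pi)$ is the product of hook lengths.

Only partitions with at most $r$ parts contribute. Put $t_k=\lambda_k^2$ and $l_i=\pi_i+r-i$. By continuity we may assume that the $t_k$ are distinct. With $\mathrm{Vd}(t)=\prod_{k<k'}(t_k-t_{k'})$, we have $\mathrm{Sch}_\pi=\det(t_k^{l_i})/\mathrm{Vd}(t)$ and $1/\mathrm{hk}(\pi)=\mathrm{Vd}(l)/\prod_il_i!$. Therefore

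$$
\|P_{\mathcal I}f_*\|^2_{\mathcal F}=\frac{\prod_kt_ke^{-t_k}}{\mathrm{Vd}(t)}\sum_{l_1>\dots>l_r\ge0}\frac{\det(t_k^{l_i})\,\mathrm{Vd}(l)}{\prod_il_i!\,(l_i+2)}.
$$

Write $\mathrm{Vd}(l)=\det(p_j(l_i))$, where $p_r=1$ and, for $j<r$, $p_j(l)$ is $l+2$ times the falling factorial of degree $r-j-1$. By the Cauchy–Binet formula, the sum is the determinant whose $k$th row is

$$
e^{t_k}\big(t_k^{r-2},\dots,t_k,1,\phi(t_k)\big),\qquad \phi(t)=e^{-t}\sum_{l\ge0}\frac{t^l}{l!\,(l+2)}=\int_0^1(1-\xi)e^{-t\xi}d\xi .
$$

Expanding along the last column gives

$$
\|P_{\mathcal I}f_*\|^2_{\mathcal F}=\int_0^1(1-\xi)\sum_kt_ke^{-t_k\xi}\prod_{k'\ne k}\frac{t_{k'}}{t_{k'}-t_k}\,d\xi .
$$

The sum in the integrand is the density of $\Sigma=\sum_kQ_k/t_k$. The minimum variance is thus $1-\mathsf E(1-\Sigma)_+=\mathsf E\min\{1,\Sigma\}$. $\square$

## Appendix B: Proof of Theorem 3

For $s_i>1$, put $\theta_i^2=s_i\sqrt\gamma$ and

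$$
\zeta_i^2=\frac{(\theta_i^2+1)(\theta_i^2+\gamma)}{\theta_i^2},\qquad
\alpha_i=\frac{\theta_i^4-\gamma}{\theta_i^2(\theta_i^2+\gamma)},\qquad
\beta_i=\frac{\theta_i^4-\gamma}{\theta_i^2(\theta_i^2+1)}.
$$

Then $\zeta_i>1+\sqrt\gamma$, and direct substitution gives

$$
G(s_i)=\theta_i^2\Big(\frac1{\alpha_i\beta_i}-1\Big)=\frac{\gamma}{\theta_i^2\alpha_i\beta_i}+\frac1{\alpha_i}+\frac\gamma{\beta_i}. \tag{7}
$$

We need the following form of the spiked-model limits of [8].

**Proposition 8.** Let $m\ge n\to\infty$, $m/n\to\gamma$, and $Z=U\Lambda V^T+\Xi+W\in\mathbb R^{m\times n}$. Here $W$ is standard Gaussian and independent of the rest, $U,V$ have $r$ orthonormal columns, $\Lambda/\sqrt n\to\operatorname{diag}(\theta_i)$ with $s_r>1$, and $\|\Xi\|_{\rm op}/\sqrt n\to0$ in probability. Let $(z_k,\hat u_k,\hat v_k)$ be the singular triples of $Z$, and let $\hat U,\hat V$ hold the first $r$ vectors. The following limits hold in probability.

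(a) $z_k/\sqrt n\to\zeta_k$ for $k\le r$.

(b) If $f$ is continuous near each $\zeta_i$ and $\hat f=\operatorname{diag}(f(z_k/\sqrt n))_{k\le r}$, then

$$
U^T\hat U\hat f\hat U^TU\to\operatorname{diag}(f(\zeta_i)\alpha_i),\qquad V^T\hat V\hat f\hat V^TV\to\operatorname{diag}(f(\zeta_i)\beta_i),
$$

$$
U^T\hat U\hat f\hat V^TV\to\operatorname{diag}\big(f(\zeta_i)\sqrt{\alpha_i\beta_i}\big).
$$

(c) $\max_{k>r}\|V^T\hat v_k\|\to0$.

*Proof.* Part (a) is in [8], and $\Xi$ does not affect it. For the rest we recall the resolvent calculation used there.

Let $P=\operatorname{diag}(U,V)$ and let $z$ be nonreal. By the Marchenko–Pastur law and rotational invariance, $P^T(z-W^\sharp/\sqrt n)^{-1}P\to\operatorname{diag}(g_uI,g_vI)$. The limits satisfy

$$
zg_u=1+\delta,\qquad zg_v=1+\gamma\delta,\qquad \delta\triangleq g_ug_v,\qquad z^2=(1+\delta)(1+\gamma\delta)/\delta, \tag{8}
$$

and $g_v$ is the Stieltjes transform of the symmetrized singular value law, which has no atoms. By the Woodbury identity, $P^T(z-Z^\sharp/\sqrt n)^{-1}P$ converges to the direct sum of the blocks

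$$
\frac1{1-\theta_i^2\delta}\begin{pmatrix}g_u&\theta_i\delta\\ \theta_i\delta&g_v\end{pmatrix},\qquad i\le r.
$$

The corresponding matrix-valued spectral measures therefore converge weakly. By (8), the denominator can vanish only at $z=\pm\zeta_i$. The residue at $\zeta_i$ has diagonal entries $\alpha_i/2,\beta_i/2$ and off-diagonal entry $\sqrt{\alpha_i\beta_i}/2$.

Since $z_{r+1}\le\|W+\Xi\|_{\rm op}=(1+\sqrt\gamma+o(1))\sqrt n$, these residues and (a) give (b). Near $[0,1+\sqrt\gamma]$ the denominator is bounded away from zero, so the limiting measure of the lower right entry has no atom in this interval. This gives (c). $\square$

To prove Theorem 3, let $X=U\Lambda V^T$ with Haar-distributed $U,V$, and define

$$
T=U\operatorname{diag}\Big(\frac{\lambda_i}{\alpha_i\beta_i}\Big)V^T,\qquad K=\sum_i\frac{\lambda_i^2}{\alpha_i\beta_i}.
$$

For $\hat X\in\mathcal U$, unbiasedness gives $K=\mathsf E\langle\hat X,T\rangle=\mathsf E\langle\hat X,\mathsf E\{T|Y\}\rangle$.

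The posterior mean $\mathsf E\{T|Y\}$ is equivariant. It is therefore invariant under sign changes of the singular pairs of $Y$ and of the orthogonal complement of its column space, and so it has the form $\sum_kt_k\hat u_k\hat v_k^T$. By Jensen's inequality,

$$
\mathsf E\|\mathsf E\{T|Y\}\|^2\le\mathsf E\sum_k(\hat u_k^TT\hat v_k)^2\le\mathsf E\|\hat U^TT\hat V\|^2+r\|T\|_{\rm op}^2\,\mathsf E\max_{k>r}\|V^T\hat v_k\|^2 .
$$

By Proposition 8 and bounded convergence, the right side is $K+o(N)$. The Cauchy–Schwarz inequality now yields $\mathsf E\|\hat X\|^2\ge K-o(N)$, uniformly over $\mathcal U$. Subtracting $\sum_i\lambda_i^2$ and using (2) and (7) completes the proof. $\square$

## Appendix C: Proof of Theorem 5

Under $A\mapsto R_1AR_2^T$ with orthogonal $R_1,R_2$, the functions $w$ and $\chi$ are invariant, and $\omega$ is multiplied by $\det R_1\det R_2$. Hence (6) does not depend on which orthonormal bases of the two leading singular subspaces are used.

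*Step 1: a uniform expansion.* We show that, for all $Z$ with $z_r\ge\tau+h$,

$$
\psi=1-\chi+O(h^{-3/2}),\qquad \Psi=\hat U\operatorname{diag}\big(1/\eta(z_k)\big)\big(\chi I+O(h^{-3/2})\big)\hat V^T, \tag{9}
$$

with constants depending only on $r$ and $f_0$.

Let $\sigma_r(A)\ge\tau+h$. Since $\eta(z)\ge z-\tau$ for $z\ge\tau$, we have $\|S^{-1}\|_{\rm op}\le1/h$. The matrix $A-S(A)$ is a positive combination of the upper right blocks of $(A^\sharp-z)^{-1}$ for $z\in\{0,z_{r+1},\dots,z_n\}$. The total weight is at most $m+n=h^{5/2}$, and each resolvent has norm at most $1/h$. Thus the derivatives of $S$ of order $j\ge1$ are $O(h^{3/2-j})$.

Also $\chi(A)=\det f(A^\sharp)$ with $f(z)=f_0((|z|-\tau)/h)$. The divided-difference formula for derivatives of matrix functions shows that $\chi$ is smooth, with $j$th derivatives $O(h^{-j})$.

Fix $A$ and write $S=S(A)$. Define $R$ and $\Phi$ by

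$$
w(A+H)=w(A)e^{-\langle S,H\rangle+R(H)},\qquad \Phi(H)=e^{R(H)}\chi(A+H)\frac{\det S}{\det S(A+H)}.
$$

Because the determinant and the cofactor matrix are multiplicative, (6) becomes

$$
1-\psi=\det(I-S^{-1}\partial_H)\Phi\,\big|_{H=0},\qquad \hat U^T\Psi\hat V=S^{-T}\operatorname{cof}(I-S^{-1}\partial_H)\Phi\,\big|_{H=0}.
$$

At $H=0$, the function $R$ and its gradient vanish, and its derivatives of order $j\ge2$ are $O(h^{5/2-j})=O(h^{j/4})$. The $j$th derivatives of $\det S(A+H)/\det S$, and hence of its reciprocal, are $O(h^{-j/2})$. Therefore $\Phi(0)=\chi$, the first derivatives of $\Phi$ are $O(h^{-1/2})$, and those of order $j\ge2$ are $O(h^{j/4})$.

In the two operators above, each derivative is accompanied by an entry of $S^{-1}$, which is $O(1/h)$. Every term of positive order is thus $O(h^{-3/2})$. This proves (9). In particular, for all $Z$,

$$
|\psi|\le1+Ch^{-3/2},\qquad\|\Psi\|\le C/h. \tag{10}
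$$

*Step 2: unbiasedness.* The singular values of a standard Gaussian $m\times n$ matrix have density proportional to $\prod_kz_k^{m-n}e^{-z_k^2/2}\prod_{j<k}|z_j^2-z_k^2|$ [18]. The Jacobian of the singular value decomposition of an $r\times r$ matrix is proportional to $\prod_{j<k\le r}|z_j^2-z_k^2|$. Consequently, for $D=0$ we may generate

$$
Z=O_1\operatorname{diag}(A,B)\,O_2^T .
$$

Here $O_1,O_2$ are Haar distributed and independent of $(A,B)$, and $B$ is rectangular diagonal with entries $z_{r+1},\dots,z_n$. Given $B$, the matrix $A$ has density proportional to $w(A)$ on $\{\sigma_r(A)>z_{r+1}\}$. Take $\hat U,\hat V$ to be the first $r$ columns of $O_1,O_2$.

For general $D$, multiply this joint law by $\ell_D(Z)$. Given $(O_1,O_2,B)$, the density of $A$ is then proportional to $w(A)e^{\langle K,A\rangle}$, where $K=\hat U^TD\hat V$. The function $w\omega$ is smooth, vanishes near the boundary of the domain, and has Gaussian decay together with its derivatives. Integration by parts in $A$ replaces $-\partial$ by $K$, so

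$$
\mathsf E_D\{1-\psi\}=\mathsf E_D\{\omega\det K\},\qquad \mathsf E_D\Psi=\mathsf E_D\{\omega\,\hat U\operatorname{cof}(K)\hat V^T\}.
$$

If $X\in\mathcal X_r$, the $(r+1)\times(r+1)$ matrix $\operatorname{diag}(1,\hat U^T)\,X\operatorname{diag}(1,\hat V)$ is singular. Expanding its determinant gives

$$
x\det K=b^T\hat U\operatorname{cof}(K)\hat V^Ta .
$$

Multiplying by $\omega$ and taking expectations yields (3). Lemma 1 and (10) now show that the estimator is unbiased and has finite MSE.

*Step 3: the general MSE bound.* Let $X=U\Lambda V^T$ with Haar-distributed $U,V$. Let $\mu^T,\nu^T$ be the first rows of $U,V$, and let $U',V'$ consist of the other rows. Then

$$
x=\mu^T\Lambda\nu,\qquad a=V'\Lambda\mu,\qquad b=U'\Lambda\nu,\qquad D=U'\Lambda V'^T .
$$

All moments of $\Omega=(1+M\|\mu\|^2)(1+N\|\nu\|^2)$ are bounded, and $M\,\mathsf E\mu\mu^T=N\,\mathsf E\nu\nu^T=I$. Each of $\|a\|^2$, $\|b\|^2$, $\|a\|^2\|b\|^2$ and $Nx^2$ is at most $C\Omega$. By (10), the right side of (4) is at most $1+o(1)$.

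*Step 4: the MSE above the threshold.* Let $s_r>1$. Use the polar decompositions $U'=\tilde U(I-\mu\mu^T)^{1/2}$ and $V'=\tilde V(I-\nu\nu^T)^{1/2}$. Except with probability $Ce^{-c\sqrt n}$, we have $\|\mu\|^2+\|\nu\|^2\le n^{-1/2}$, and then $D=\tilde U\Lambda\tilde V^T+\Xi$ with $\|\Xi\|_{\rm op}\le C$. Thus Proposition 8 applies to $Z$.

Let $W'=Z-D$. Weyl's inequalities give $\sigma_{k+2r}(W')\le z_{k+r}\le\sigma_k(W')$. By (8), it follows that in probability, locally uniformly for $z>1+\sqrt\gamma$,

$$
\frac{\eta(z\sqrt n)}{\sqrt n}\to\eta_\infty(z)\triangleq z-\frac{\gamma-1}{z}-2g_v(z)=\frac{1/\delta-\gamma\delta}{z}.
$$

In this range $0<\delta<\gamma^{-1/2}$, so $\eta_\infty>0$. At $z=\zeta_i$ we have $\delta=\theta_i^{-2}$, and hence $\eta_\infty(\zeta_i)=\theta_i\sqrt{\alpha_i\beta_i}$.

Fix $1+\sqrt\gamma<\rho_0<\rho_1<\rho_2<\zeta_r$. We claim that the event

$$
\mathcal G=\{\tau\le\rho_1\sqrt n,\ z_r\ge\rho_2\sqrt n\}
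$$

fails with probability at most $Ce^{-c\sqrt n}$. For $z_r$, this follows from Proposition 8(a) and Gaussian concentration, because singular values are 1-Lipschitz in the noise. For $\tau$, note that $\|W'\|_{\rm op}\le\rho_0\sqrt n$ except with exponentially small probability, and that in this case

$$
\frac{\eta(\rho_1\sqrt n)}{\sqrt n}\ge\rho_1-\frac{m-n}{n\rho_1}-\frac1n\sum_{k=1}^n\frac{2\rho_1}{\rho_1^2-\min\{\sigma_k(W')^2/n,\rho_0^2\}}.
$$

The right side is an $O(1/n)$-Lipschitz function of $W'$ that converges to $\eta_\infty(\rho_1)>0$. Gaussian concentration proves the claim.

On $\mathcal G$, for large $n$, we have $\chi=1$ and $\eta(z_k)\ge(\rho_2-\rho_1)\sqrt n$ for $k\le r$. By (9), $\psi=O(n^{-3/5})$ and $\|\Psi\|\le C/\sqrt n$. After multiplication by $M$, each term in (4) is therefore at most $C\Omega$ on $\mathcal G$. Off $\mathcal G$ it is at most a fixed power of $n$. These scaled terms are thus uniformly integrable, and $M\,\mathsf E\psi^2\to0$.

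Proposition 8(b) and (9) give, in probability,

$$
M\|\Psi\|^2\to\sum_i\frac\gamma{\theta_i^2\alpha_i\beta_i},\qquad U'^T\Psi V'\Lambda\to I,
$$

$$
\Lambda V'^T\Psi^T\Psi V'\Lambda\to\operatorname{diag}(1/\alpha_i),\qquad \Lambda U'^T\Psi\Psi^TU'\Lambda\to\operatorname{diag}(1/\beta_i).
$$

The last two limits imply $M\,\mathsf E\|\Psi a\|^2\to\sum_i1/\alpha_i$ and $M\,\mathsf E\|\Psi^Tb\|^2\to\sum_i\gamma/\beta_i$. Finally,

$$
\psi x+b^T\Psi a-x=\psi x+\nu^T\Lambda(U'^T\Psi V'\Lambda-I)\mu
$$

is $o(n^{-1/2})$ in probability, so the last term in (4) is negligible. By (7), $\bar\varepsilon/N\to\sum_iG(s_i)$. Symmetrization completes the proof. $\square$

## Appendix D: Proofs of Theorems 4 and 6

Both bounds come from one function $g$, a weighted average of likelihood ratios at SNRs below the true one.

Fix $0\le s<s_0<1$ and $p\in(2,4)$ with $(p-1)s_0<1$. Consider $m\times n$ matrices with $m,n\to\infty$. The norms $\|\cdot\|_q$, and convergence in probability, refer to a standard Gaussian matrix $Z$ unless stated otherwise.

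For $t\in[0,s_0]$, let $D_t=\sqrt t\,(mn)^{1/4}uv^T$ with independent uniform unit vectors $u,v$, and let $L_t(Z)=\mathsf E_{u,v}\ell_{D_t}(Z)$. For two independent draws,

$$
\langle D_t,D'_{t'}\rangle=\sqrt{tt'}\,\varrho,\qquad \varrho=\sqrt{mn}\,\langle u,u'\rangle\langle v,v'\rangle .
$$

The variable $\varrho$ is symmetric and $\mathsf E\varrho^{2k}\le((2k-1)!!)^2$. Hence

$$
\mathsf Ee^{\xi\varrho}\le(1-\xi^2)^{-1/2},\qquad|\xi|<1. \tag{11}
$$

The Hermite expansion of $L_t$ is $\sum_{k\ge0}t^kH_k$, where $H_k$ lies in the Wiener chaos of order $2k$ and $\|H_k\|_2^2=\mathsf E\varrho^{2k}/(2k)!\le1$. The operator $\mathcal N=\langle Z,\nabla\rangle-\operatorname{div}\nabla$ satisfies $\mathcal NH_k=2kH_k$. Gaussian hypercontractivity [19] gives

$$
\|H_k\|_p\le(p-1)^k,\qquad\|\nabla H_k\|_p\le\sqrt{2k}\,(p-1)^k .
$$

Consequently $L_t$, $\mathcal NL_t$, and $\Gamma_t\triangleq\nabla L_t/t=\sum_{k\ge1}t^{k-1}\nabla H_k$ are bounded and Lipschitz in $t$ as $L^p$-valued functions, uniformly in $m,n$.

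**Lemma 9.** Let $\Delta(t,t')=\langle\Gamma_t,\Gamma_{t'}\rangle-L_tL_{t'}/(1-tt')$. Then $\sup_{t,t'\le s_0}\|\Delta(t,t')\|_{p/2}\to0$.

*Proof.* Write $\Delta=\sum_{k,l}t^kt'^l\Delta_{kl}$. The bounds above give $\|\Delta_{kl}\|_{p/2}\le C(k+1)(l+1)(p-1)^{k+l}$. By dominated convergence, it suffices to show that $\mathsf E_0\Delta_{kl}^2\to0$ for fixed $k,l$.

Take four independent signals with SNRs $t_1,\dots,t_4$ and overlaps $\varrho_{ij}$, and put $\xi_{ij}=\sqrt{t_it_j}$. Since $\nabla\ell_D=D\ell_D$,

$$
t_1t_2t_3t_4\,\mathsf E_0\{\Delta(t_1,t_2)\Delta(t_3,t_4)\}
=\mathsf E\Big\{\Big(\xi_{12}\varrho_{12}-\frac{\xi_{12}^2}{1-\xi_{12}^2}\Big)\Big(\xi_{34}\varrho_{34}-\frac{\xi_{34}^2}{1-\xi_{34}^2}\Big)e^{\sum_{i<j}\xi_{ij}\varrho_{ij}}\Big\}.
$$

The quantity $\mathsf E_0\Delta_{kl}^2$ is a Taylor coefficient of the left side. It is therefore a fixed linear combination of joint moments of the six $\varrho_{ij}$.

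The normalized inner products of independent uniform unit vectors converge jointly, with all moments, to independent standard normals. So the joint moments of the $\varrho_{ij}$ converge to those of six independent copies of $\varrho_\infty$, a product of two independent standard normals. For this variable (11) is an equality, and differentiating it gives

$$
\mathsf E\Big\{\Big(\xi\varrho_\infty-\frac{\xi^2}{1-\xi^2}\Big)e^{\xi\varrho_\infty}\Big\}=0 .
$$

The limiting power series factorizes over pairs and hence vanishes identically. $\square$

Now let $t$ be a random variable in $[0,s_0]$, independent of $u,v$, that tends to $s$ in probability. Put $D=D_t$ and $L=\mathsf E_D\ell_D$, where $\mathsf E_D$ here averages over $t,u,v$. Then $L-L_s\to0$ and $\nabla L-\nabla L_s\to0$ in $L^p$.

**Lemma 10.** For every $q<\infty$, both $1/L$ and $\nabla\log L$ are bounded in $L^q$.

*Proof.* For $1/L$ we use a convexity argument familiar from spin glass theory [20]. By the Paley–Zygmund and Markov inequalities, the set $\mathcal A=\{L\ge1/2,\ \|\nabla L\|\le C\}$ has probability at least $c$ when $C$ is large. Since $\log L$ is convex,

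$$
\log L(Z)\ge-\log2-2C\operatorname{dist}(Z,\mathcal A).
$$

By Gaussian concentration, this distance has uniformly sub-Gaussian tails. This bounds all moments of $1/L$.

Next, $\nabla\log L$ is the posterior mean of $D$. With an independent copy $D'$, Jensen's inequality gives

$$
\exp(\epsilon\|\nabla\log L\|^2)\le L^{-2}\,\mathsf E_{D,D'}\{e^{\epsilon\langle D,D'\rangle}\ell_D\ell_{D'}\}.
$$

The last factor has mean $\mathsf Ee^{(1+\epsilon)\langle D,D'\rangle}$, which is bounded by (11) when $(1+\epsilon)s_0<1$. The Cauchy–Schwarz inequality then bounds $\mathsf E_0\exp(\epsilon\|\nabla\log L\|^2/2)$. $\square$

Define

$$
\kappa(\xi)=\sqrt{\frac{1-s^2}{1-s^2\xi^2}},\qquad g=\int_0^1\kappa(\xi)L_{s\xi^2}\,d\xi,\qquad
\Psi=\frac{\nabla g}{L},\qquad\psi=1-\langle Z,\Psi\rangle+\operatorname{div}\Psi. \tag{12}
$$

Note that $\mathsf E_0g=\int_0^1\kappa=F(s)$.

**Lemma 11.** For every $q<p$, $\|L\psi-g\|_q\to0$. Moreover, $\mathsf E_0\{(g^2+\|\nabla g\|^2)/L\}\to F(s)$.

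*Proof.* From (12),

$$
L\psi-g=L-g-\mathcal Ng-\langle\nabla\log L,\nabla g\rangle .
$$

By Lemma 10 and Hölder's inequality, this is bounded in $L^q$ for every $q<p$.

We have $\mathcal NL_{s\xi^2}=\xi\,\partial_\xi L_{s\xi^2}$, $\kappa(1)=1$, and $(\xi\kappa)'=\kappa/(1-s^2\xi^2)$. Integration by parts in $\xi$ gives

$$
g+\mathcal Ng=L_s-J,\qquad J\triangleq\int_0^1\kappa(\xi)\frac{s^2\xi^2}{1-s^2\xi^2}L_{s\xi^2}\,d\xi .
$$

Lemma 9 gives $\langle\nabla L_s,\nabla g\rangle-L_sJ\to0$ in $L^{p/2}$. Therefore

$$
L(L\psi-g)=L(L-L_s)+LJ-\langle\nabla L,\nabla g\rangle\to0\quad\text{in }L^{p/2}.
$$

By Lemma 10, $L\psi-g\to0$ in probability, and hence in $L^q$ for every $q<p$. Finally, Gaussian integration by parts yields

$$
\mathsf E_0\frac{\|\nabla g\|^2}{L}=\mathsf E_0\{g(1-\psi)\}=F(s)-\mathsf E_0\frac{g^2}{L}-\mathsf E_0\frac{g(L\psi-g)}{L},
$$

and the last term tends to zero by Hölder's inequality. $\square$

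*Proof of Theorem 4.* First let $r=1$. Take $(m,n)=(M,N)$, $s=s_1$, and $t=\lambda_1^2/\sqrt{MN}$. Under Haar rotation of $X$, the observation has likelihood ratio $L$. For $\hat X\in\mathcal U$ and $t'>0$, unbiasedness gives

$$
\mathsf E_0\langle\hat X,\Gamma_{t'}\rangle=\mathsf E\|D_{t'}\|^2/t'=\sqrt{MN},
$$

and by continuity the outer equality also holds at $t'=0$. Thus $T=\int_0^1\kappa(\xi)\Gamma_{s\xi^2}\,d\xi$ satisfies $\mathsf E_0\langle\hat X,T\rangle=\sqrt{MN}\,F(s)$.

Lemma 9 and the identity $1/(1-t_1t_2)=1+t_1t_2/(1-t_1t_2)$ show that $\|T\|^2-g^2-\|\nabla g\|^2\to0$ in $L^{p/2}$. By Lemmas 10 and 11, $\mathsf E_0\{\|T\|^2/L\}\to F(s)$. The Cauchy–Schwarz inequality now gives

$$
\bar\varepsilon(X;\hat X)+\lambda_1^2=\mathsf E_0\{L\|\hat X\|^2\}\ge\frac{MN\,F(s)^2}{\mathsf E_0\{\|T\|^2/L\}}=MN\big(F(s)-o(1)\big),
$$

uniformly over $\mathcal U$. Since $\lambda_1^2=O(N)$, this proves the case $r=1$.

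For general $r$, consider the signals $\operatorname{diag}(\lambda_1,\dots,\lambda_{r-1})\oplus X'$, where $X'$ has size $(M-r+1)\times(N-r+1)$ and rank at most one. The observations outside the block of $X'$ have a known law. Take the corresponding block of any $\hat X\in\mathcal U$ and average it over those observations. The result is an unbiased estimator of $X'$ with no larger MSE. Hence $\varepsilon^\star(X)$ is at least the rank-one value of $\varepsilon^\star$ at singular value $\lambda_r$ in the smaller dimensions. The case $r=1$ completes the proof. $\square$

*Proof of Theorem 6.* Take $(m,n)=(M-1,N-1)$ and $s=s_1$, and use the notation of Appendix C, Step 3. Under Haar rotation of $X$, the block $D$ has the law of $D_t$ with

$$
t=\lambda_1^2(1-\mu^2)(1-\nu^2)/\sqrt{mn}.
$$

For large $N$ we have $t\le s_0$, and $t\to s$ in probability. We apply Lemma 1 to the pair $(\psi,\Psi)$ in (12), which has at most exponential growth.

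Every $X\in\mathcal X_1$ satisfies $ba^T=xD$. For each fixed $D$, Gaussian integration by parts shows that $\langle\Psi,D\rangle$ and $\langle\Psi,Z\rangle-\operatorname{div}\Psi=1-\psi$ have the same mean when $Z$ is centered at $D$. These two facts give (3), so the estimator is exactly unbiased.

From here on, probabilities refer to the joint law of $X$ and $Z$, under which $Z$ has likelihood ratio $L$. By Lemmas 10 and 11,

$$
\mathsf E\{\psi^2+\|\Psi\|^2\}=\mathsf E_0\frac{(L\psi)^2+\|\nabla g\|^2}{L}\to F(s).
$$

The same lemmas show that $\mathsf E\{|\psi|^q+\|\Psi\|^q\}$ is bounded for some $q>2$.

The other three terms in (4) are together at most

$$
C\Omega\big(\|\Psi v\|^2+\|\Psi^Tu\|^2+(1+\psi^2)/N\big),
$$

where $u,v$ are the unit vectors in $D_t$. This bound is uniformly integrable by Hölder's inequality. It remains to show that $\|\Psi v\|$ and $\|\Psi^Tu\|$ tend to zero in probability.

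We have $\mathsf E\{\|\Psi v\|^2\,|Z\}\le\|\Psi\|^2\,\|\mathsf E\{vv^T|Z\}\|$, and

$$
\mathsf E\|\mathsf E\{vv^T|Z\}\|=\mathsf E_0\|\mathsf E_D\{vv^T\ell_D\}\|\le\big(\mathsf E\{\langle v,v'\rangle^2e^{\langle D,D'\rangle}\}\big)^{1/2}\to0
$$

by (11) and Hölder's inequality. The argument for $u$ is identical. Thus (4) tends to $F(s)$, and (2) completes the proof. $\square$
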